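\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}{\noindent{\sc Proof:}}{\hfill$\Box$\vspace{2ex}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\begin{center}
{\large Semisimple orbits and card shuffling in all Lie types}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent AMS Subject Classifications: 20G40, 20F55, 05E16

\begin{abstract}
A random semisimple orbit in the Lie algebra of a finite reductive group determines a random conjugacy class of the Weyl group $W$. Fulman asked when this class has the law given by his shuffling measure $H_{W,q}$, and whether the correspondence can be lifted to elements of $W$. For every connected reductive group over $\Fq$, split or twisted, we prove that the two laws agree if and only if the characteristic is good and the center is smooth. In very good characteristic we lift the correspondence by a bijection which is uniform in the type and extends that of Gessel and Reutenauer. A randomized lift always gives $H_{W,q}$ exactly. A deterministic lift giving $H_{W,q}$ exists if and only if certain explicit numbers are integers, and this fails for infinitely many primes in each of the types $D$, $E$ and $F$.
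\end{abstract}

\section{Introduction}

Diaconis, McGrath and Pitman \cite{DMP} showed that the cycle type of a deck of $n$ cards after a $q$-shuffle \cite{BD} has the same law as the factorization type of a random monic polynomial of degree $n$ over $\Fq$. Fulman \cite{F1} placed this in Lie theory. He defined signed measures $H_{W,x}$ on every finite Coxeter group, and compared them with a map $\Phi$, studied earlier by Lehrer \cite{L}, from semisimple orbits in a finite Lie algebra to conjugacy classes of the Weyl group. His Problem 1 concerns split, simply connected groups in very good characteristic. It asks when $\Phi$ of a random orbit is distributed as the class of an element drawn from $H_{W,q}$. He proved this for types $A$ and $B$, and for the identity class in every type. He also proposed lifting $\Phi$ to a map into $W$ which carries the uniform measure to $H_{W,q}$, and gave constructions in types $A$ and $B$ from the necklace bijections of Gessel and Reutenauer \cite{GR} and Reiner \cite{R}. The parallel question for semisimple conjugacy classes of the group is settled in \cite{F3} by an argument of Carter. That paper also mentions the hope for a uniform version of the Gessel--Reutenauer bijection.

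The closest later work is that of Petersen and Tosteson \cite{PT}. Extending a theorem of Hyde \cite{Hy}, they express the law of $\Phi$ in the split case through the cohomology of the complement of the reflection arrangement tensored with $\mathbb{R}^3$. Brauner \cite{Br} identifies this cohomology with the representations generated by the Eulerian idempotents, and $H_{W,x}$ is a combination of these idempotents modulo the radical of the descent algebra. Together these results imply a positive answer to Problem 1 for split groups in very good characteristic. We have not found this deduction in print, but we do not claim that case as new. Our contributions are the extension to twisted groups, the exact range of validity, and the lifts to elements of $W$. The proofs are elementary and use neither \cite{PT} nor \cite{Br}.

Section \ref{measures} computes the mass which $H_{W,x}$ gives to each ordinary or twisted conjugacy class of a finite Coxeter group. The tool is a fixed point lemma for the product of faces which underlies the hyperplane walks of \cite{BHR} and \cite{BrD}.

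Section \ref{orbits} contains the main result, Theorem \ref{main}. For an arbitrary connected reductive group over $\Fq$, Fulman's identity holds if and only if the characteristic is good and the center is smooth. The same measure $H_{W,q}$ serves for all forms of the group. For simply connected groups the condition says that the characteristic is very good, so the hypothesis in Problem 1 is necessary as well as sufficient. For adjoint groups every good prime is allowed. We also give a formula for the law of $\Phi$ in every characteristic, and a modified shuffle which produces it in every good characteristic.

Section \ref{refine} lifts $\Phi$ to $W$ in all types and decides when the lift can have law exactly $H_{W,q}$. Fulman suspected that Problem 1 might fail in type $D_4$. It does not, but his proposed lift does: for $q\equiv5 \pmod 8$ no such map exists. Our lift depends on a normal basis and on a choice of orbit representatives, and we do not claim that it is canonical.

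\section{The Measures $H_{W,x}$ on Conjugacy Classes}\label{measures}

Let $W$ be a finite reflection group acting on a real vector space $V$ of dimension $r$. Let $R\subset V^*$ be its root system, with positive roots $R^+$ and base $\Pi$. The roots need not span $V^*$. Put $\Des(w)=\{\alpha\in\Pi: w\alpha\notin R^+\}$. Fix an automorphism $\sigma$ of $V$ of finite order which normalizes $W$ and permutes both $R$ and $\Pi$. By a {\it class} we mean an orbit of $W$ acting by conjugation on the coset $\sigma W$. For $\sigma=1$ this is a conjugacy class of $W$. Fix $m\geq1$ such that $g^m=1$ for all $g\in\sigma W$.

A {\it face} is the sign vector $P:R\to\{0,+,-\}$ of a point of $V$. We write $R_P$ for the set of roots on which $P$ vanishes, and call $P$ a {\it chamber} if $R_P$ is empty. The product of two faces is the face given by
\[ (PQ)(\alpha)=\begin{cases}P(\alpha)&\text{if }P(\alpha)\neq0,\\ Q(\alpha)&\text{if }P(\alpha)=0.\end{cases} \]
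Symmetries act by $(gP)(\alpha)=P(g^{-1}\alpha)$. We say that $P$ is a face of the chamber $C$ if $PC=C$. The faces of the dominant chamber $C_0$ are indexed by the subsets $K\subseteq\Pi$. The face $P_K$ has stabilizer $W_K$ and vanishes on the subsystem $R_K$ with base $K$. Every face is $W$-conjugate to exactly one $P_K$.

A {\it flat} is an intersection $U$ of root hyperplanes, and $R_U$ denotes the set of roots vanishing on $U$. The subsystems $R_U$ are called {\it parabolic}. The {\it support} of $P$ is the flat $U$ with $R_U=R_P$. Thus $P_K$ has support $U_K=\Fix(W_K)$. Let $\chi_U(x)$ be the characteristic polynomial of the arrangement restricted to $U$. These polynomials are determined by
\begin{equation}\label{rec}
\sum_{U'\subseteq U}\chi_{U'}(x)=x^{\dim U}.
\end{equation}
Let $f(U)$ be the number of faces with support $U$, and let $\lambda(K)$ be the set of $J\subseteq\Pi$ with $W_J$ conjugate to $W_K$. For each $J\in\lambda(K)$, the conjugates of $P_J$ with support $U_K$ form one orbit of $N_W(W_K)$, with stabilizer $W_K$. Hence
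\begin{equation}\label{faces}
f(U_K)=|\lambda(K)|\,[N_W(W_K):W_K].
\end{equation}

\noindent{\bf Definition:} For a $W$-invariant real function $\rho$ on flats, put
\[ H_\rho(w)=\sum_{K\subseteq\Pi-\Des(w)}\frac{\rho(U_K)}{f(U_K)}. \]
For $x\neq0$, let $H_{W,x}$ be $H_\rho$ with $\rho(U)=x^{-r}\chi_U(x)$.

\vspace{1ex}
By (\ref{faces}), $H_{W,x}$ is the measure of \cite{F1,F2}. When $\rho$ is a probability measure, $H_\rho$ describes one step of the walk of \cite{BHR} in which a flat is drawn from $\rho$ and then a face with that support is drawn uniformly.

For a root subsystem $\Psi\subseteq R$ and $g\in\sigma W$, put $\Psi_g=\bigcap_i g^i\Psi$. Let $\kappa(g,\Psi)$ be the number of positive systems of $\Psi_g$ which are stable under $g$. The empty root system has one positive system.

The next lemma is the basis of the paper. It is related to the combinatorics of minimal coset representatives due to B\'edard \cite{Be}, as developed by He \cite{He}.

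\begin{lemma}\label{fixed}
Let $P$ be a face and $g=\sigma w\in\sigma W$. Consider the equation
\begin{equation}\label{eq}
C=P\,(g^{-1}C)
\end{equation}
for a chamber $C$. Put $\Psi=(R_P)_g$ and $E=P\,(g^{-1}P)\cdots(g^{1-m}P)$.
\begin{enumerate}
\item $R_E=\Psi$, and $E$ is a face of every solution. Restricting signs to $\Psi$ is a bijection from the solutions to the $g$-stable positive systems of $\Psi$.
\item $C_0$ is a solution if and only if $P=P_K$ for some $K\subseteq\Pi-\Des(w)$.
\item $\sum_{h\in\sigma W}\kappa(h,R_P)=|W|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sign $E(\alpha)$ is the first non-zero term of the periodic sequence $P(\alpha),P(g\alpha),P(g^2\alpha),\ldots$, or is $0$ if there is none. So $R_E=\Psi$. Equation (\ref{eq}) says that $C(\alpha)=P(\alpha)$ when $P(\alpha)\neq0$, and that $C(\alpha)=C(g\alpha)$ when $P(\alpha)=0$. Iterating, a solution satisfies
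\[ C(\alpha)=E(\alpha)\quad(\alpha\notin\Psi),\qquad\qquad C(\alpha)=C(g\alpha)\quad(\alpha\in\Psi). \]
Conversely these conditions imply (\ref{eq}), because $E(\alpha)=P(\alpha)$ when $P(\alpha)\neq0$ and $E(\alpha)=E(g\alpha)$ when $P(\alpha)=0$. Each positive system of $\Psi$ is induced by some chamber $C'$, and then $EC'$ is the only chamber which induces it and agrees with $E$ off $\Psi$. This proves the first assertion.

For $C=C_0$, the equation says that $P$ is a face $P_K$ of $C_0$ and that $g$ preserves the sign of each root in $R_K$. Since $\sigma$ preserves $R^+$, the latter condition means $wK\subseteq R^+$. This is the second assertion.

For the third, count pairs $(h,C)$ with $C=P(h^{-1}C)$. There are $|W(R_P)|$ chambers $C$ having $P$ as a face. Given $C$, the chamber $h^{-1}C$ may be any of the $|W|/|W(R_P)|$ chambers agreeing with $C$ on $R_P$, and it determines $h$.
\end{proof}

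\begin{theorem}\label{classes}
Let $\rho$ be a $W$-invariant function on flats, $\cC$ a class, and $g\in\cC$. Then
\[ \sum_{w:\,\sigma w\in\cC}H_\rho(w)=\frac{|\cC|}{|W|}\sum_U\rho(U)\,\kappa(g,R_U). \]
\end{theorem}

\begin{proof}
Consider the triples $(P,h,C)$ with $h\in\cC$ and $C=P(h^{-1}C)$. Give such a triple the weight $\rho(U)/f(U)$, where $U$ is the support of $P$. By part 1 of Lemma \ref{fixed} and the invariance of $\rho$, the total weight is $|\cC|\sum_U\rho(U)\kappa(g,R_U)$.

The group $W$ permutes the triples, preserves weights, and is simply transitive on chambers. So the total weight is also $|W|$ times the weight of the triples with $C=C_0$. By part 2 of Lemma \ref{fixed}, these have weight $\sum_{\sigma w\in\cC}H_\rho(w)$.
\end{proof}

Theorem \ref{classes} applies to non-crystallographic groups too, and it makes no use of the convolution property discussed in \cite{F1}.

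\section{Semisimple Orbits of Lie Algebras}\label{orbits}

Let $G$ be a connected reductive group of rank $r$ defined over $\Fq$, with Frobenius map $F$ and Lie algebra $\fg$. Let $p$ be the characteristic. Choose an $F$-stable maximal torus $T$ inside an $F$-stable Borel subgroup. Let $X$ and $Y$ be its character and cocharacter lattices, and apply Section \ref{measures} to $V=Y\otimes\mathbb{R}$ and the root system $R\subset X$.

The Lie algebra of $T$ is $\ft=Y\otimes\overline{\mathbb{F}}_q$. On it $F$ acts as $\sigma\otimes\varphi$, where $\varphi(z)=z^q$ and $\sigma$ is an automorphism of finite order of the based root datum. The group is split when $\sigma=1$. For $g\in\sigma W$ put $F_g=g\otimes\varphi$. For $y\in\ft$, let $R_y$ be the set of roots whose differential vanishes at $y$, and let $W_y$ be the stabilizer of $y$. We use the following standard facts.

\begin{itemize}
\item (\cite[\S3]{St}) Each semisimple $G$-orbit in $\fg$ meets $\ft$ in one $W$-orbit. For $y\in\ft$, the group $Z_G(y)^\circ$ is reductive with root system $R_y$, and the component group of $Z_G(y)$ is $W_y/W(R_y)$. These centralizers are connected if $G$ is semisimple and $p$ is very good, and also if $G=GL_n$.

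\item (\cite[\S3.3]{C1}) The $G^F$-classes of $F$-stable maximal tori correspond to the classes in $\sigma W$. If $T_g$ is a torus of type $g$, a conjugation from $T_g$ to $T$ identifies $F$ on $\operatorname{Lie}T_g$ with $F_g$, and identifies $N_G(T_g)^F/T_g^F$ with the centralizer $Z_W(g)$.

\item (\cite[I, \S4]{SS}) The prime $p$ is {\it bad} if it divides a coefficient of the highest root of some component of $R$, and {\it good} otherwise. If $p$ is good, then $\Z R/\Z\Psi$ has no $p$-torsion for every closed subsystem $\Psi$.
\end{itemize}

The scheme-theoretic center of $G$ is smooth exactly when $X/\Z R$ has no $p$-torsion, that is, when the map
\begin{equation}\label{center}
\Z R/p\Z R\longrightarrow X/pX
\end{equation}
is injective. A good prime is {\it very good} if it does not divide the index of connection of $R$.

Let $c$ be the $G^F$-orbit of a semisimple element $y\in\fg^F$. Define $\Phi(c)$ to be the type of an $F$-stable maximal torus lying in an $F$-stable Borel subgroup of $Z_G(y)^\circ$. Give $c$ the probability
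\[ \frac{q^{-r}}{[Z_G(y)^F:(Z_G(y)^\circ)^F]}. \]
Lemma \ref{law} checks that these numbers sum to one. When centralizers are connected, as in Problem 1 of \cite{F1}, this is the uniform distribution on the $q^r$ rational semisimple orbits.

\begin{theorem}\label{main}
Let $G$ be any connected reductive group over $\Fq$. The identity
\[ \Prob(\Phi(c)=\cC)=\sum_{w:\,\sigma w\in\cC}H_{W,q}(w) \]
holds for all classes $\cC$ if and only if $p$ is good for $G$ and the center of $G$ is smooth. In particular, for $G$ semisimple and simply connected it holds if and only if $p$ is very good.
\end{theorem}

The last sentence follows from the rest, since in that case $|X/\Z R|$ is the index of connection. As an example, the unitary group has $\sigma=-w_0$ with $w_0$ the longest element of $S_n$. There the theorem says that $\Phi$ is distributed as the cycle type of $w_0w$, a $q$-shuffle composed with reversal of the deck.

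Sufficiency is contained in Theorem \ref{good} below, and necessity in Lemmas \ref{bad} and \ref{nonsmooth}. We begin with a formula valid in every characteristic. Put $A=Y\otimes\Fq$, so that $\ft=A\otimes_{\Fq}\overline{\mathbb{F}}_q$. Fix a normal basis $\theta_i$ $(i\in\Z/m)$ of $\mathbb{F}_{q^m}$ over $\Fq$, indexed so that $\theta_i^q=\theta_{i-1}$. For $g\in\sigma W$ and $a\in A$ define
\[ y(g,a)=\sum_{i\in\Z/m}g^{-i}a\otimes\theta_i. \]

\begin{lemma}\label{normal}
The map $a\mapsto y(g,a)$ is a bijection from $A$ to $\ft^{F_g}$, and $R_{y(g,a)}=(R_a)_g$. Moreover $u\,y(g,a)=y(ugu^{-1},ua)$ for $u\in W$.
\end{lemma}

\begin{proof}
Since $F_g^m=1\otimes\varphi^m$, a fixed point of $F_g$ has a unique expansion $\sum a_i\otimes\theta_i$ with $a_i\in A$. Such a sum is fixed exactly when $a_{i-1}=ga_i$ for all $i$. A root vanishes on the sum exactly when it vanishes on each $a_i$. The last assertion is immediate.
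\end{proof}

Now put
\[ M(g)=\sum_{a\in A}\kappa(g,R_a),\qquad\qquad M_0(g)=\sum_U\chi_U(q)\,\kappa(g,R_U). \]
By Lemma \ref{normal}, $M(g)$ counts the pairs $(y,D)$ in which $y\in\ft^{F_g}$ and $D$ is a $g$-stable positive system of $R_y$. Such pairs also appear in \cite[Lemma 1]{F3}, and as the points of the non-separated scheme used in \cite{PT}.

\begin{lemma}\label{law}
In every characteristic, for $g\in\cC$,
\[ \Prob(\Phi(c)=\cC)=\frac{|\cC|}{|W|}\,\frac{M(g)}{q^r}. \]
These numbers sum to one.
\end{lemma}

\begin{proof}
Consider $F$-stable triples $(y,T',B')$, where $y\in\fg$ is semisimple and $T'\subseteq B'$ are a maximal torus and a Borel subgroup of $Z_G(y)^\circ$. Then $y\in\operatorname{Lie}T'$, because the maximal tori of $Z_G(y)^\circ$ are conjugate in that group. For fixed $y$, the group $(Z_G(y)^\circ)^F$ is transitive on the pairs $(T',B')$, with stabilizer $T'^F$. So the $G^F$-orbits of triples correspond to the orbits $c$. Also, if $\Gamma$ is the stabilizer of a triple in $G^F$, then
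\[ [\Gamma:T'^F]=[Z_G(y)^F:(Z_G(y)^\circ)^F]. \]

When $\Phi(c)=\cC$ we may take $T'=T_g$. These orbits $c$ therefore correspond to the $Z_W(g)$-orbits on the $M(g)$ pairs $(y,D)$, and the stabilizer of a pair is $\Gamma/T_g^F$. Summing the reciprocals of the stabilizer orders over the orbits gives $M(g)/|Z_W(g)|$. This proves the formula.

For fixed $y$, the elements $g$ with $F_gy=y$ form a union of cosets of $W(R_y)$. Each of the $|W(R_y)|$ positive systems of $R_y$ is stabilized by exactly one element of each coset. Hence $\sum_gM(g)=\sum_g|\ft^{F_g}|=|W|q^r$.
\end{proof}

By Theorem \ref{classes} and Lemma \ref{law}, the identity in Theorem \ref{main} is equivalent to $M=M_0$ on $\sigma W$.

\begin{theorem}\label{good}
Suppose that $p$ is good. Then $R_a$ is parabolic for each $a\in A$. With $\rho(U)=q^{-r}|\{a\in A:R_a=R_U\}|$, we have
\[ \Prob(\Phi(c)=\cC)=\sum_{w:\,\sigma w\in\cC}H_\rho(w) \]
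for all classes $\cC$. If the center of $G$ is also smooth, then $\rho(U)=q^{-r}\chi_U(q)$, so that $H_\rho=H_{W,q}$.
\end{theorem}

\begin{proof}
Let $U$ be the flat cut out by $R_a$, and let $\beta\in R_U$. Then $\beta$ is a rational combination of elements of $R_a$. Since $R_a$ is closed and $p$ is good, $j\beta\in\Z R_a$ for some $j$ prime to $p$. So $\beta(a)=0$, and $R_a=R_U$. It follows that $M(g)=q^r\sum_U\rho(U)\kappa(g,R_U)$. The formula now follows from Lemma \ref{law} and Theorem \ref{classes}.

The lattice $\Z R_U$ is a direct summand of $\Z R$. If (\ref{center}) is injective, the roots of $R_U$ therefore impose $r-\dim U$ independent linear conditions on $A$. Thus $\sum_{U'\subseteq U}q^r\rho(U')=q^{\dim U}$ for every $U$, and (\ref{rec}) gives $q^r\rho(U)=\chi_U(q)$.
\end{proof}

We turn to necessity. In bad characteristic one particular class is always too likely.

\begin{lemma}\label{bad}
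If $p$ is bad, then $M(\sigma)>M_0(\sigma)$.
\end{lemma}

\begin{proof}
Let $W^\sigma$ be the centralizer of $\sigma$ in $W$. If $\Psi$ is a $\sigma$-stable subsystem, then $\Psi\cap R^+$ is a $\sigma$-stable positive system, and so $\kappa(\sigma,\Psi)=|W(\Psi)\cap W^\sigma|$. Therefore
\[ M(\sigma)=\sum_{u\in W^\sigma}|A_u|,\qquad A_u=\{a\in A:u\in W((R_a)_\sigma)\}. \]
For $u\in W^\sigma$, Steinberg's theorem on fixed spaces shows that $\Fix(u)$ is a flat and that $u\in W(R_{\Fix(u)})$. This flat is $\sigma$-stable. So $u\in W((R_U)_\sigma)$ exactly when $U\subseteq\Fix(u)$, and (\ref{rec}) gives
\[ M_0(\sigma)=\sum_{u\in W^\sigma}q^{\dim\Fix(u)}. \]
The set $A_u$ contains every $a$ annihilated by $R_{\Fix(u)}$. Hence $|A_u|\geq q^{\dim\Fix(u)}$, and it is enough to find one $u$ for which this is strict.

Let $R_1$ be a component for which $p$ is bad. Let $k\geq1$ be minimal with $\sigma^kR_1=R_1$, and let $\tau$ be the diagram automorphism of $R_1$ induced by $\sigma^k$. There is a $\tau$-fixed simple root $\alpha$ of $R_1$ whose coefficient in the highest root is divisible by $p$. This is clear if $\tau=1$. Otherwise $R_1$ has type $D_n$ or $E_6$. In type $D_n$ take the branch node. In type $E_6$ take the branch node if $p=3$, and the node on the short arm if $p=2$.

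Let $\Delta_1$ be the extended base of $R_1$ with $\alpha$ removed, and put $\Delta=\bigcup_{i=0}^{k-1}\sigma^i\Delta_1$. Then $\Delta$ is $\sigma$-stable and linearly independent in $X$. It is dependent in $X/pX$, since in the relation among the extended simple roots the lowest root has coefficient $1$ and the coefficient of $\alpha$ is divisible by $p$.

Distinct roots in a $\sigma$-orbit on $\Delta$ are orthogonal, as the diagrams of $D_n$ and $E_6$ show. So the product of the reflections in one orbit lies in $W^\sigma$. Let $u$ be the product of these elements over all orbits, in any order. A product of reflections in $|\Delta|$ independent roots has a fixed space of codimension $|\Delta|$ \cite[\S2]{C2}. On the other hand $A_u$ contains every $a$ annihilated by $\Delta$, and there are more than $q^{r-|\Delta|}$ of these.
\end{proof}

In the remaining case the class of $\sigma$ may have the predicted probability, as happens for $SU_3$ when $p=3$. We use a different class.

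\begin{lemma}\label{nonsmooth}
If $p$ is good and the center of $G$ is not smooth, then $M(g)\neq M_0(g)$ for some $g\in\sigma W$.
\end{lemma}

\begin{proof}
The first step is a reduction. Suppose that $R=R'\sqcup R''$, where $R'$ and $R''$ are $\sigma$-stable unions of components, and write $W=W'\times W''$. Define $M'$ and $M_0'$ on $\sigma W'$ using $R'$ and the same lattices. For parabolic $\Psi$ and $g'\in\sigma W'$, part 3 of Lemma \ref{fixed} applied to $R''$ gives
\[ \sum_{w\in W''}\kappa(g'w,\Psi)=\kappa(g',\Psi\cap R')\sum_{w\in W''}\kappa(\sigma w,\Psi\cap R'')=|W''|\,\kappa(g',\Psi\cap R'). \]
Hence $\sum_{w\in W''}M(g'w)=|W''|M'(g')$. The same holds for $M_0$. Indeed, by (\ref{rec}), summing $\chi_U$ over the flats with a given value of $R_U\cap R'$ gives the corresponding characteristic polynomial for $R'$. So $M'\neq M_0'$ implies $M\neq M_0$. We may therefore assume that the kernel $\Lambda$ of (\ref{center}) is non-zero, but contains no non-zero element supported on a proper $\sigma$-stable union of components.

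An element of $\Lambda$ pairs to zero modulo $p$ with every coroot. Since $p$ is good, the Cartan matrix of a component is singular modulo $p$ only in type $A_{n-1}$ with $p\mid n$. By the reduction, every component is of this kind, with $n$ depending on the component. On such a component, $\Z R/p\Z R$ is the space of vectors in $\mathbb{F}_p^n$ with sum zero, and the elements of $\Lambda$ restrict to multiples of $(1,\ldots,1)$.

A flat $U$ gives a partition of $\{1,\ldots,n\}$ for each component. There $\Z R_U/p\Z R_U$ consists of the vectors with sum zero on each block. It contains $(1,\ldots,1)$ exactly when $p$ divides every block size. Call $U$ {\it divisible} if this holds in every component, and put
\[ \delta(U)=\dim\bigl(\Lambda\cap(\Z R_U/p\Z R_U)\bigr). \]
If $U$ is divisible, then $\delta(U)=\dim\Lambda>0$. If $U$ is stable under some $g\in\sigma W$ and is not divisible, then the components in which divisibility holds form a proper $\sigma$-stable set, so $\delta(U)=0$.

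Given $g$, define $\nu$ on the $g$-stable flats by M\"obius inversion from
\[ \kappa(g,R_U)=\sum_{U'\supseteq U,\ gU'=U'}\nu(U'). \]
This formula then holds for every flat $U$, since neither side changes when $U$ is replaced by the smallest $g$-stable flat containing it. Exactly $q^{\dim U+\delta(U)}$ elements of $A$ are annihilated by $R_U$. Using this for $M$, and (\ref{rec}) for $M_0$, we get
\begin{equation}\label{diff}
M(g)-M_0(g)=(q^{\dim\Lambda}-1)\sum_{U\ \mathrm{divisible},\ gU=U}\nu(U)\,q^{\dim U}.
\end{equation}

Now we choose $g$. Consider a $\sigma$-orbit of $k$ components of type $A_{n-1}$. Every automorphism of $A_{n-1}$ lies in $\pm S_n$. So we can arrange, for all orbits at once, that $g^k$ acts on the first component as $\epsilon\gamma$, where $\epsilon=\pm1$ and $\gamma$ is the $n$-cycle $i\mapsto i+1$ of $\Z/n$. The $g$-stable parabolic subsystems in this orbit correspond to the $\gamma$-stable partitions of $\Z/n$. These are the partitions into cosets of the subgroup of order $d$, for $d\mid n$, and the subsystem has rank $k(n-n/d)$.

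Let $\kappa_d$ be the number of $g$-stable positive systems of this subsystem. Then $\kappa_1=1$. For $d>1$, the power $\gamma^{n/d}$ acts on each block as a $d$-cycle. It would have to preserve a total order on the block if $\epsilon^{n/d}=1$, and to reverse one if $\epsilon^{n/d}=-1$. Hence $\kappa_d=0$ for $d>1$, except that $\kappa_2=2$ when $\epsilon=-1$ and $n\equiv2\pmod4$. With $\mu$ the classical M\"obius function, it follows in either case that
\[ \nu_d=\sum_{e\mid d}\mu(d/e)\,\kappa_e=\pm\mu(d). \]

The poset of $g$-stable flats is a product over the $\sigma$-orbits of components, and $\kappa$ and $\nu$ are multiplicative. So, up to a power of $q$, the sum in (\ref{diff}) is a product of factors
\[ \sum_{d:\ p\mid d\mid n}\pm\mu(d)\,q^{kn/d}. \]
Each factor is a signed sum of distinct powers of $q$, and the term $d=p$ is present. Since $q\geq2$, no factor vanishes.
\end{proof}

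This completes the proof of Theorem \ref{main}.

We remark that in bad characteristic there may be no signed measure at all which depends only on descent sets and gives the law of $\Phi$. In type $C_2$, each of the two descent classes with one descent consists of a Coxeter element and two reflections. So such a measure gives the Coxeter class half as much mass as the set of reflections. For $Sp_4$ with $p=2$, however, the long roots vanish on $\ft$. A Coxeter element $g$ has $g^2=-1$ and stabilizes no positive system of a non-empty subsystem, so $M(g)=0$. But $M(s)>0$ for the reflection $s$ which exchanges the two coordinates.

\section{Refining $\Phi$ to Elements of the Weyl Group}\label{refine}

Throughout this section we assume that $p$ is good, that the center of $G$ is smooth, and that centralizers of semisimple elements of $\fg$ are connected. This covers every semisimple group in very good characteristic, and $GL_n$ in every characteristic. Then $W_y=W(R_y)$ for all $y\in\ft$. By Lang's theorem, the $q^r$ orbits $c$ correspond to the $F$-stable $W$-orbits in $\ft$.

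Call $a\in A$ {\it standard} if $R_a=R_{K(a)}$ for some $K(a)\subseteq\Pi$. By Theorem \ref{good}, every $W$-orbit on $A$ contains a standard element. A {\it transversal} $S$ is a choice of one standard element in each orbit.

\begin{theorem}\label{bijection}
Let $S$ be a transversal. Sending $(a,w)$ to the orbit $c$ determined by $y=y(\sigma w,a)$ is a bijection
\[ \{(a,w)\in S\times W:\ K(a)\subseteq\Pi-\Des(w)\}\ \longrightarrow\ \{\text{semisimple $G^F$-orbits in }\fg^F\}. \]
Under this bijection $\Phi(c)$ is the class of $\sigma w$. The root system of $Z_G(y)$ has as a base the largest $\sigma w$-stable subset of $K(a)$.
\end{theorem}

\begin{proof}
Let $\Omega$ be the set of triples $(y,g,D)$ with $g\in\sigma W$, $y\in\ft^{F_g}$, and $D$ a $g$-stable positive system of $R_y$. If the $W$-orbit of $y$ is $F$-stable, the elements $g$ with $F_gy=y$ form one coset of $W_y=W(R_y)$. This group is simply transitive on the positive systems of $R_y$. So each $D$ determines $g$, and the triples lying over the orbit of $y$ form one $W$-orbit. Thus $\Omega/W$ is the set of orbits $c$. By the proof of Lemma \ref{law}, $\Phi(c)$ is the class of $g$.

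For $a\in S$ and $u\in W$, put $P(ua)=uP_{K(a)}$. This is well defined because $a$ and $P_{K(a)}$ have the same stabilizer. It gives an equivariant map from $A$ to faces with $R_{P(a)}=R_a$. Moreover $P(a)$ is a face of $C_0$ exactly when $a\in S$.

By Lemma \ref{normal} and part 1 of Lemma \ref{fixed}, $\Omega$ is in equivariant bijection with the set of triples $(a,g,C)$ satisfying $C=P(a)(g^{-1}C)$. Each $W$-orbit contains exactly one triple with $C=C_0$. By part 2 of Lemma \ref{fixed}, these are the triples $(a,\sigma w,C_0)$ with $a\in S$ and $K(a)\subseteq\Pi-\Des(w)$. This proves the first two assertions.

For such a triple, the face $E$ of Lemma \ref{fixed} is a face $P_J$ of $C_0$, and $R_y=R_J\subseteq R_{K(a)}$. Since $g$ stabilizes $R_J\cap R^+$, it stabilizes $J$. Conversely, a $g$-stable subset of $K(a)$ lies in $(R_a)_g\cap\Pi=J$.
\end{proof}

Write $\omega_S(c)=w$ for the resulting lift of $\Phi$. It can be computed directly. Take $y\in\ft$ representing $c$, and expand $y=\sum a_i\otimes\theta_i$. Move $y$ by $W$ so that $P(a_0)P(a_1)\cdots P(a_{m-1})$ is a face of $C_0$. Then $\omega_S(c)$ is the shortest $w$ with $F_{\sigma w}y=y$.

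For $GL_n$, a total order on $\Fq$ gives a transversal consisting of the sorted vectors. The product of faces is then the lexicographic ordering of periodic words. Up to conventions this is the Gessel--Reutenauer map, combined with a normal basis as in \cite[\S4]{F1}.

It remains to compare the law of $\omega_S$ with $H_{W,q}$. Call a map from the orbits $c$ to $W$ an {\it exact refinement} if $\sigma$ times its value at $c$ always lies in $\Phi(c)$, and if it carries the uniform measure to $H_{W,q}$. Put
\[ v_K=\frac{\chi_{U_K}(q)}{f(U_K)}\qquad(K\subseteq\Pi). \]

\begin{theorem}\label{exact}
Let $c$ be a uniformly random orbit.
\begin{enumerate}
\item If $S$ is a uniformly random transversal, independent of $c$, then $\omega_S(c)$ has law $H_{W,q}$.
\item There is a fixed $S$ such that $|\Prob(\omega_S(c)=w)-H_{W,q}(w)|<2^{|\Pi|}q^{-r}$ for all $w$.
\item An exact refinement exists if and only if every $v_K$ is an integer. In that case some $\omega_S$ is an exact refinement.
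\end{enumerate}
\end{theorem}

\begin{proof}
Let $t_K$ be the number of $a\in S$ with $K(a)=K$. By Theorem \ref{bijection} and the definition of $H_{W,q}$,
\begin{equation}\label{two}
|\omega_S^{-1}(w)|=\sum_{K\subseteq\Pi-\Des(w)}t_K,\qquad\qquad q^rH_{W,q}(w)=\sum_{K\subseteq\Pi-\Des(w)}v_K.
\end{equation}
By Theorem \ref{good}, there are $\chi_{U_K}(q)$ elements $a$ with $R_a=R_K$. The orbit of such an element contains $[N_W(W_K):W_K]$ elements with root system $R_J$ for each $J\in\lambda(K)$. By (\ref{faces}) it has $f(U_K)$ standard elements in all. So $a$ lies in a random transversal with probability $1/f(U_K)$, and $t_K$ has mean $v_K$. This proves the first assertion.

The same count shows that exactly $|\lambda(K)|v_K$ orbits contain an element with root system $R_K$. In each of them we may choose the representative to have any prescribed $J\in\lambda(K)$ as its set $K(a)$. Also $v_J=v_K$ for $J\in\lambda(K)$. Distributing these orbits as evenly as possible over $\lambda(K)$ gives $|t_K-v_K|<1$ for all $K$. With (\ref{two}) this proves the second assertion. If all $v_K$ are integers, then $t_K=v_K$ and $\omega_S$ is exact.

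Conversely, if an exact refinement exists, then $q^rH_{W,q}(w)$ is an integer for every $w$. Every subset of $\Pi$ is a descent set. So $\sum_{K\subseteq J}v_K$ is an integer for every $J\subseteq\Pi$, and by induction on $|J|$ so is $v_J$.
\end{proof}

The smallest example is $SL_3$ over $\mathbb{F}_2$. There are four orbits, with characteristic polynomials $z^3$, $z^3+z$, $z^3+1$ and $z^3+z+1$. The transversal $\{000,110\}$ sends the first two to the identity, the third to a transposition and the fourth to a $3$-cycle. The other transversal, $\{000,011\}$, uses the other simple transposition and the other $3$-cycle. The average of the two laws is $H_{S_3,2}$. This measure gives mass $1/8$ to four permutations, so no map on four orbits produces it.

By Zaslavsky's theorem $f(U)=|\chi_U(-1)|$, and the polynomials $\chi_U$ are tabulated in \cite{OS}. So the criterion in Theorem \ref{exact} is an explicit congruence condition on $q$. It separates the types as follows.

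\begin{theorem}\label{types}
Let $G$ be simple, split or twisted, and let $p$ be very good.
\begin{enumerate}
\item In type $A_{n-1}$, an exact refinement exists if and only if $p>n$.
\item In types $B_n$, $C_n$ and $G_2$, an exact refinement always exists.
\item In each of the types $D_n$ $(n\geq4)$, $E_6$, $E_7$, $E_8$ and $F_4$, an exact refinement exists for infinitely many primes $q$, and fails to exist for infinitely many primes $q$. In type $D_n$ there is none when $q\equiv5\pmod8$.
\end{enumerate}
\end{theorem}

\begin{proof}
In type $A_{n-1}$ the restriction to $U_K$ has type $A_{k-1}$, where $k=n-|K|$. So
\[ v_K=\frac{(q-1)\cdots(q-k+1)}{k!}=\frac1q\binom qk. \]
If $p>n$, the denominator divides both $k!$ and $q$, so it is $1$. If $p\leq n$, take $k=p$. The numerator is then prime to $p$, and $v_K$ is not an integer.

In types $B_n$ and $C_n$ the restriction to a flat of dimension $k$ has type $B_k$, which gives $v_K=\binom{(q-1)/2}{k}$. In type $G_2$ the values are $1$, $(q-1)/2$ and $(q-1)(q-5)/12$. These are integers since $p>3$.

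For the third assertion, note that $\chi_U(1)=0$ unless $U=0$, in which case $f(U)=1$. So all $v_K$ are integers when $q\equiv1$ modulo every $f(U)$. By Dirichlet's theorem this holds for infinitely many primes.

In type $D_n$, consider the flat $z_1=\cdots=z_{n-2}$. With coordinates $z_1,z_{n-1},z_n$, the restricted arrangement consists of the seven planes
\[ z_1=0,\qquad z_1=\pm z_{n-1},\qquad z_1=\pm z_n,\qquad z_{n-1}=\pm z_n. \]
Its characteristic polynomial is $(x-1)(x-3)^2$. So one of the $v_K$ is $(q-1)(q-3)^2/32$, which is not an integer for $q\equiv5\pmod8$.

In the remaining types let $K$ consist of one root, and let $e_1\leq\cdots\leq e_r$ be the exponents of $W$. The restriction to a reflecting hyperplane has characteristic polynomial $\prod_{i<r}(x-e_i)$ \cite{OST}. Hence $v_K=\prod_{i<r}(q-e_i)/(1+e_i)$. Its values at $q=e_r$ are as follows.
\[ \begin{array}{c|l|c|c}
\text{type}&e_1,\ldots,e_{r-1}&e_r&v_K\\ \hline
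F_4&1,5,7&11&5/2\\
E_6&1,4,5,7,8&11&7/6\\
E_7&1,5,7,9,11,13&17&16/7\\
E_8&1,7,11,13,17,19,23&29&11/2
\end{array} \]
The fractional part of $v_K$ depends only on $q$ modulo $\prod_{i<r}(1+e_i)$, and in each case $e_r$ is prime to this modulus. Dirichlet's theorem completes the proof.
\end{proof}

Thus exact refinements exist in all large characteristics precisely in types $A$, $B$, $C$ and $G_2$. These are the Weyl groups for which \cite{F1} records that the measures $H_{W,x}$ convolve.

\end{document}
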